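\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Ll}{\mathfrak l}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\fF}{\mathfrak F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\bfd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\tK}{\widetilde K}
\newcommand{\tL}{\widetilde L}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
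\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Character sheaves via torus fixed points]{Character sheaves for classical graded Lie algebras via torus fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xue's classification of character sheaves for inner gradings of special linear Lie algebras and for classical gradings of type II. The proof is unconditional, and establishes the two conjectures on nilpotent support character sheaves that the original one assumes.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{X} Xue lists the character sheaves for two families of graded Lie algebras: those defined by inner automorphisms of $SL_N$ (type AI), and the classical ones of type II in the sense of Vinberg \cite{V}. The lists are \cite[Theorems 4.1 and 5.1]{X}, in the numbering of the arXiv version. Apart from Theorem 4.1(i), they are conditional on \cite[Conjectures 4.1 and 5.1]{X}, which predict the character sheaves with nilpotent support. Type AI with trivial central character is due to Lusztig \cite{L}; see also \cite{H}. For involutions see \cite{VX1,VX2} and the references there. Since then Liu, Tsai, Vilonen and Xue \cite{LTVX,LVX} have determined the cuspidal character sheaves in both families. To our knowledge, the two conjectures have not been proved in general.

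The setting is as follows. An automorphism $\theta$ of finite order of a complex reductive group $G$ gives a cyclic grading $\Lg=\bigoplus\Lg_i$ of its Lie algebra. The group $K=(G^\theta)^0$ acts on the dual spaces $\Lg_{1}$ and $\Lg_{-1}$, with finitely many orbits in their nilpotent cones $\cN_{\pm1}$. A \emph{character sheaf} on $\Lg_1$ is the Fourier transform of a simple $K$-equivariant perverse sheaf supported on $\cN_{-1}$.

In this note we prove both theorems without assuming the conjectures (Theorem~\ref{thm-A} for type AI and Theorem~\ref{thm-II} for type II). The conjectures are special cases of the result. An elementary count, which we take from \cite{L,X}, shows that each list has the right length, so one inclusion suffices. In \cite{X} every sheaf on the list is constructed, using generalised nearby cycles, the computation of their Fourier transforms in terms of Hecke algebras, parabolic induction, and the conjectures. We prove the opposite inclusion, for which no character sheaf has to be constructed.

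View a generic point of the support of a character sheaf as a representation of the cyclic quiver. Restriction to the fixed points of a torus shows that each direct summand of it is again a generic point of the support of a character sheaf. This leaves two small cases, both of type AI: a single periodic block, and a single invertible indecomposable. Type II needs no further computation. The sheaf theory used consists of standard properties of the Fourier transform and one application of the decomposition theorem.

The restriction functor is hyperbolic localisation \cite{Br}. Its compatibility with the Fourier transform is well known for parabolic and spiral restriction \cite{M,LY}, and is used in \cite{M,LTVX} to study cuspidal sheaves. We use no result on character sheaves from these papers or from \cite{X}.

Section~\ref{sec-pre} fixes notation and proves the fixed point lemma. Section~\ref{sec-orb} contains the linear algebra: orbits, the count, and the strata. Sections~\ref{sec-A} and~\ref{sec-II} treat type AI and type II.

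\section{Preliminaries}\label{sec-pre}

\subsection{Classical graded Lie algebras}
Let $V=\bigoplus_{i\in\bZ/m\bZ}M_i$ be a graded vector space of dimension $N$ and dimension vector $\bfd$. We write $\one=(1,\dots,1)$.

{\bf Type AI.} Put $\tK=\prod GL(M_i)$ and $K=\tK\cap SL(V)$. The space $\Lg_{\pm1}=\Lg_{\pm1}(V)$ consists of the endomorphisms of $V$ that send each $M_i$ to $M_{i\mp1}$.

{\bf Type II.} Here $V$ has a symplectic form with $\langle M_i,M_j\rangle=0$ unless $i+j=e$, for a fixed $e$. Put $K=\tK=Sp(V)\cap\prod GL(M_i)$. The space $\Lg_{\pm1}$ consists of the \emph{self-adjoint} endomorphisms that send each $M_i$ to $M_{i\mp1}$.

In the second case the reflection $i\mapsto e-i$ acts on the cyclic quiver. The group $K$ has a factor $GL$ for each exchanged pair of vertices and a factor $Sp$ for each fixed vertex. The space $\Lg_1$ has a summand $\Hom$ for each exchanged pair of arrows and a summand $\wedge^2$ for each fixed arrow. These are the pairs $(K,\Lg_1)$ of types AII ($m$ odd, $e=1$), CII ($m$ even, $e=0$) and DII ($m$ even, $e=1$). The realisations in \cite[\S2.1]{X} differ from ours by non-zero scalars on the arrows, which do not affect Jordan types. The order of $\theta$ is $m$, except in type AII, where it is $2m$. If $m=1$, our $\Lg_1$ includes the scalar matrices, and its character sheaves are the pull-backs of those on the traceless part.

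In both cases $\tK$ is connected and has the same orbits as $K$. We identify $\Lg_{-1}$ with $\Lg_1^*$ by the trace form. The conormal space at $y$ to the orbit of $y$ is then $\{x\in\Lg_{-1}\mid xy=yx\}$.

\subsection{Braid groups and Hecke algebras}\label{ssec-braid}
Let $C_l$ be the variety of monic polynomials of degree $l$ with distinct non-zero roots. We identify $C_1$ with $\bC^*$ by taking the root. For $m\ge2$, the group $B_l=\pi_1(C_l)$ is the braid group of $G_{m,1,l}=(\bZ/m\bZ)\wr S_l$. For $d\mid m$, the map
\begin{equation}\label{eq-cover}
(u_1,\dots,u_l)\longmapsto\textstyle\prod_j(z-u_j^d)
\end{equation}
defines a connected Galois cover of $C_l$ with group $G_{d,1,l}$. The irreducible representations of this group give local systems $L_\tau$ on $C_l$. They are indexed by the set $\cP_d(l)$ of $d$-tuples of partitions of total size $l$.

These are the $L_\tau$ of \cite{X}. Indeed, the Hecke algebra used there is $\bigl(\bC[z]/(z^d-1)^{m/d}\bigr)^{\otimes l}\rtimes S_l$, and $\bC[G_{d,1,l}]$ is its quotient by a nilpotent ideal.

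\subsection{Fourier transform}\label{ssec-four}
A complex on a vector space $E$ is monodromic if its cohomology sheaves are locally constant on the orbits of the scalars $\bC^*$. We use the following properties of the Fourier transform $\fF$ of such complexes \cite[\S3.7, Theorem 5.5.5, Proposition 10.3.18]{KS}.
\begin{enumerate}
\item[(F1)] It is an equivalence that preserves perversity, and $\fF^2=(-1)^*$. It is defined for vector bundles, and commutes with base change and external products. For a linear map $f$ it exchanges $f_!$ and $({}^tf)^*$, up to shift.
\item[(F2)] It preserves singular supports, under $T^*E=E\times E^*\cong T^*E^*$. In particular, $\supp\fF\IC(S,\cL)$ contains every conormal space of $S$.
\end{enumerate}
Let $\cK_\beta$ be the rank one local system on $\bC^*$ with monodromy $\beta$. By (F1), the transform of $\IC(\bC^*,\cK_\beta)$ on $E=\bC$ has support $\{0\}$ if $\beta=1$, and full support otherwise.

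Suppose that a connected group acts linearly on $E$, and let $\cK$ be a rank one local system on the group. We call $F$ \emph{$\cK$-equivariant} if its pull-back by the action map is isomorphic to $\cK\boxtimes F$. By (F1) this passes to $\fF F$, for the contragredient action. By smooth pull-back \cite[\S4.2]{BBD}, it also passes to IC extensions and to the \emph{constituents} of $F$, that is, the composition factors of its perverse cohomology sheaves.

\subsection{Restriction to fixed points}
Let a torus $T$ act linearly on $E$, and choose a cocharacter $\gamma$ of $T$ with $E^\gamma=E^T$. Let $E^+$ be the sum of the weight spaces of $\gamma$ of weight $\ge0$. Let $\pr:E^+\to E^T$ be the projection, so that $\pr(y)=\lim_{u\to0}\gamma(u)y$. Put
\[
\Res F=\pr_!(F|_{E^+}).
\]
The same definition applies to $E^*$, and we identify $(E^*)^T$ with $(E^T)^*$.

\begin{lemma}\label{lem-fix}
Let $F=\IC(S,\cL)$ be simple, where $S\subset E$ is smooth and stable under $T$ and the scalars.
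\begin{enumerate}
\item[(i)] We have $\supp\Res F\subset\supp F$ and $\supp\fF\Res F\subset\supp\fF F$.
\item[(ii)] If $S'$ is a connected component of $S^T$ and $\cL'$ is a composition factor of $\cL|_{S'}$, then $\IC(S',\cL')$ is a constituent of $\Res F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first inclusion holds because $\supp F$ is closed and $T$-stable. So is $\supp\fF F$, since $t^*F\cong F$ for $t\in T$. By (F1), $\fF\Res F$ is obtained, up to shift, by pushing $\fF F$ forward with compact supports along $E^*\to(E^+)^*$ and restricting to $(E^T)^*$. The preimage of $(E^T)^*$ in $E^*$ is $(E^*)^+$. By base change $\fF\Res F$ is a shift of $\Res\fF F$, and the second inclusion follows.

(ii) Let $y\in\overline S\cap\pr^{-1}(S')$. Since $S$ is open in $\overline S$, we have $\gamma(u)y\in S$ for small $u$, so $y\in S$. Thus $\overline S\cap\pr^{-1}(S')$ is the attracting set of $S'$ in the smooth quasi-affine variety $S$. By \cite[Theorem 4.1]{BB}, $S'$ is smooth and its attracting set is a bundle of affine spaces over it. Hence $(\Res F)|_{S'}$ is a shift of $\cL|_{S'}$. The claim follows, because $S'$ is open in $\overline S\cap E^T$, which contains $\supp\Res F$.
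\end{proof}

\section{Orbits and component groups}\label{sec-orb}

\subsection{Young diagrams and orbits}
A \emph{representation} is a graded space with an operator of degree $-1$. Let $Y$ be a variable of degree $-1$. The indecomposable representations are well known (see \cite[\S1.1]{L}). They are the \emph{rows} $n_i=\bC[Y]/(Y^n)$, with $1$ placed in degree $i$, and
\[
I_n(t)=\bC[Y]/(Y^m-t)^n,\qquad t\in\bC^*.
\]
Each is generated by one homogeneous vector and has a unique composition series. A \emph{Young diagram} is a multiset of rows. In type AI the orbits in $\Lg_1$ are the isomorphism classes of representations. So the nilpotent orbits $\cO_\lambda$ are labelled by the diagrams $\lambda$ of dimension vector $\bfd$.

For a representation $W$ we put $H(W)=W$ in type AI. In type II we put $H(W)=W\oplus W^*$, with the standard symplectic form. Here $W^*$ carries the transposed operator, and its part of degree $i$ is dual to the part of $W$ of degree $e-i$.

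\begin{lemma}\label{lem-orb}
Let $y\in\Lg_1$. Then $(V,y)$ is a direct sum, orthogonal in type II, of representations $H(I)$ with $I$ indecomposable. The orbit of $y$ is determined by the isomorphism class of the representation $(V,y)$, and $Z_{\tK}(y)$ is connected.
\end{lemma}

\begin{proof}
In type AI we only need to note that $Z_{\tK}(y)$ is the unit group of an algebra.

In type II the generalised eigenspaces of $y^m$ are orthogonal, so we may assume that there is only one. We have $\langle y^pv,v\rangle=\langle v,y^pv\rangle=-\langle y^pv,v\rangle$, so each subspace $\bC[y]v$ is isotropic. Let $I$ be an indecomposable summand of maximal dimension. The form gives a surjection of representations $V\to I^*$ that vanishes on $I$. Lift a homogeneous generator of $I^*$ to a homogeneous $w\in V$. The minimal polynomial of $y$ has degree $\dim I$, so $\bC[y]w\to I^*$ is bijective. Hence $I\oplus\bC[y]w$ is isometric to $H(I)$, and we continue with its orthogonal complement. Since $H(I)$ and $H(I^*)$ are isometric, the second claim follows from the Krull--Schmidt theorem.

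For connectedness it suffices to put each semisimple $g\in Z_K(y)$ in a torus of $Z_K(y)$. The eigenspaces of $g$ are subrepresentations, and those for $\alpha$ and $\alpha^{-1}$ are dual. Those for $\pm1$ are non-degenerate, hence of the form $H(W)$. So $V=\bigoplus H(W_j)$ with $g$ scalar on each $W_j$, and varying these scalars gives the torus.
\end{proof}

Thus in type II the nilpotent orbits $\cO_\lambda$ are labelled by the diagrams in which dual rows have equal multiplicities and self-dual rows have even multiplicities. In both types, reversing the rows gives the labels of the orbits in $\cN_{-1}$.

\subsection{Central characters}
Fix a root of unity $\omega$ of order $a$, and put
\[
d=\gcd(a,m),\qquad k=a/d.
\]
Note that $a\mid nm$ if and only if $k\mid n$. In type II we always take $\omega=1$, so that $a=d=k=1$. We say \emph{$\omega$-equivariant} for $\det^*\cK_\omega$-equivariant under $\tK$, or under a Levi subgroup of $\tK$. Let $\Char(V)_\omega$ be the set of Fourier transforms of the simple $\omega$-equivariant perverse sheaves on $\cN_{-1}$.

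In type II these are all the character sheaves. In type AI the multiplication $K\times\bC^*\to\tK$ is the Galois cover with group $Z(SL_N)$ obtained by extracting an $N$-th root of $\det$, and $\bC^*$ acts trivially on $\Lg_{\pm1}$. By descent, a simple perverse sheaf is $K$-equivariant exactly when it is $\omega$-equivariant for some $\omega$ with $\omega^N=1$, and $\omega$ records its central character. The characters $\psi$ of $Z(SL_N)$ of order $a$ correspond bijectively to the $\omega$ of order $a$.

\begin{lemma}\label{lem-loc}
The orbit of $y$ carries an irreducible $\omega$-equivariant local system if and only if $a$ divides the dimension of every indecomposable summand of $(V,y)$. This local system, denoted $\cE$, is then unique and has rank one.
\end{lemma}

\begin{proof}
Since $Z_{\tK}(y)$ is connected, the only candidate is the descent of $\det^*\cK_\omega$ from $\tK$. It exists if and only if $\det^*\cK_\omega$ is trivial on $Z_{\tK}(y)$, which can be tested on a maximal torus. In type AI such a torus is given by scaling the indecomposable summands. In type II there is no condition.
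\end{proof}

\subsection{Number of character sheaves}
For $i\in\bZ/d\bZ$ and $n\ge1$, the \emph{periodic block} $\Pi_{i,n}$ is the diagram made of the $m/d$ rows $(na)_j$ with $j\equiv i\pmod d$. Its dimension vector is $nk\one$. In type II it is self-dual, so $H(\Pi_{i,n})$ consists of two copies of $\Pi_{i,n}$.

Let ${}^0_a\Sigma_{\bfd}$ be the set of diagrams of orbits in $\cN_1$ that have all row lengths divisible by $a$ and contain no $H(\Pi_{i,n})$. These are the sets defined in \cite[\S3.4]{X}. Put $\epsilon=1$ in type AI and $\epsilon=2$ in type II.

\begin{lemma}\label{lem-count}
We have $|\Char(V)_\omega|=\sum_{l\ge0}|\cP_d(l)|\cdot|{}^0_a\Sigma_{\bfd-\epsilon kl\one}|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-loc}, the left side counts the diagrams of nilpotent orbits with all row lengths divisible by $a$. Distinct periodic blocks have no row in common. So such a diagram is uniquely a union of $c_{i,n}$ copies of each $H(\Pi_{i,n})$ and a diagram in ${}^0_a\Sigma_{\bfd-\epsilon kl\one}$, where $l=\sum nc_{i,n}$. Read $c_{i,n}$ as the multiplicity of $n$ in the $i$-th partition.
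\end{proof}

\subsection{Strata and local systems}\label{ssec-strata}
Let $\mu\in{}^0_a\Sigma_{\bfd-\epsilon kl\one}$, and fix $(V_0,y_0)$ with $y_0\in\cO_\mu$. For $f\in C_l$, let $s(f)\in\Lg_1$ be the operator on
\[
H\bigl(\bC[Y]/f(Y^m)^k\bigr)\oplus V_0.
\]
Here we use the basis $1,Y,\dots,Y^{klm-1}$ to identify this space with $V$. Put $X_{l,\mu}=\tK\cdot s(C_l)$. It consists of the $y$ such that
\[
(V,y)\cong H(I_k(t_1))\oplus\dots\oplus H(I_k(t_l))\oplus(V_0,y_0),\qquad t_j\in\bC^*\text{ distinct}.
\]
It is locally closed, being defined by conditions on the characteristic polynomial and on ranks. For $a=1$ in type AI it appears in \cite[\S2.3]{L}. The fibres of the map $q:X_{l,\mu}\to C_l$, $y\mapsto\prod(z-t_j)$, are the orbits.

The map $\tK\times C_l\to X_{l,\mu}$, $(g,f)\mapsto g\cdot s(f)$, has a local holomorphic section through every point. Indeed, the intertwiners $g$ from $s(q(y))$ to $y$ form a vector bundle over $X_{l,\mu}$, as their dimension is constant. In type II one replaces $g$ by $g(g^*g)^{-1/2}$ to obtain an isometry. So $X_{l,\mu}$ is smooth and the map is a submersion. Its fibres are connected, and $\det^*\cK_\omega$ is trivial on them by Lemma~\ref{lem-loc}. Hence $\det^*\cK_\omega\boxtimes L$ descends, for any local system $L$ on an open subset $U\subset C_l$. We obtain a bijection on isomorphism classes, which preserves irreducibility:
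\begin{equation}\label{eq-desc}
s^*:\{\omega\text{-equivariant local systems on }q^{-1}(U)\}\xrightarrow{\ \sim\ }\{\text{local systems on }U\}.
\end{equation}

For $\tau\in\cP_d(l)$, define $\cT_{\omega,\tau}$ on $X_{l,\mu}$ by $s^*\cT_{\omega,\tau}=L_\tau$. By Lemma~\ref{lem-orb}, the group $A_K(y)=\pi_0(Z_K(y))$ is a quotient of $Z(SL_N)$ in type AI and is trivial in type II. So $s$ gives a splitting $\pi_1^K(X_{l,\mu})=A_K(y)\times B_l$. Under it $\cT_{\omega,\tau}$ corresponds to $\psi\boxtimes L_\tau$, which is the description used in \cite{X}.

\subsection{Dual strata}
The dual stratum $\check\cO$ of an orbit $\cO\subset\cN_{-1}$ is a dense open subset of the image in $\Lg_1$ of the conormal bundle of $\cO$ \cite[\S3.1]{VX1}. A nilpotent orbit $\cO_\mu$ is \emph{distinguished} if all its conormal vectors are nilpotent. In that case $\check\mu$ denotes the diagram of a generic conormal vector. The next lemma serves only to translate our notation into that of \cite{X}.

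\begin{lemma}\label{lem-dual}
Suppose that $\cO_\mu$ is distinguished, and let $\lambda=k_1^{\epsilon l}\cdots k_m^{\epsilon l}\sqcup\check\mu$, where exponents are multiplicities. Then $X_{l,\mu}$ and $\check\cO_\lambda$ have the same closure.
\end{lemma}

\begin{proof}
A vector $x$ is conormal to $X_{l,\mu}$ at $y$ if and only if it commutes with $y$ and $\tr(xy)=0$ on each $H(I_k(t_j))$. In type AI this says that $x$ acts on $I_k(t_j)$ as $Y^{-1}h(Y^m)$, for a polynomial $h$ with $h(t_j)=0$. For generic $h$ its diagram there is $k_1\cdots k_m$. In type II it says that $x=0$ on $H(I_1(t_j))$, because the $H(I_1(t))$ fill the open set of invertible elements in dimension $2\cdot\one$. So a generic conormal vector lies in $\cO_\lambda$ and commutes with $y$. The conormal bundles of $X_{l,\mu}$ and $\cO_\lambda$ are irreducible of the same dimension, so they have the same closure. Now project to $\Lg_1$.
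\end{proof}

\section{Character sheaves: inner automorphisms of $SL_N$}\label{sec-A}

\subsection{Character sheaves}

\begin{theorem}\label{thm-A}
In type AI we have
\[
\Char(V)_\omega=\{\IC(X_{l,\mu},\cT_{\omega,\tau})\mid l\ge0,\ \mu\in{}^0_a\Sigma_{\bfd-kl\one},\ \tau\in\cP_d(l)\}.
\]
\end{theorem}

The sheaves with nilpotent support are those with $l=0$, namely the $\IC(\cO_\mu,\cE)$ with $\mu\in{}^0_a\Sigma_\bfd$. This is \cite[Conjecture 4.1]{X}. By (F2) these orbits are distinguished. So, by Lemma~\ref{lem-dual}, $X_{l,\mu}$ has the same closure as the stratum $\check\cO_{a,\mu}$ of \cite{X}. Taking the union over all $\omega$ of order $a$ gives \cite[Theorem 4.1]{X}. Its part (i) is the case $m\mid a$. There every row of length divisible by $a$ is a periodic block, so $\mu=\emptyset$ and $l=N/a$.

To prove the theorem, we first pass to direct summands and then study the two kinds of summand. We always write a character sheaf as $\IC(S,\cL)$ with $S$ smooth and stable under $\tK$ and the scalars.

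\subsection{Direct summands}\label{ssec-sum}
In this subsection type II is allowed too. Let
\[
V=H(W_1)\oplus\dots\oplus H(W_l)\oplus V_0
\]
be a graded decomposition, orthogonal in type II. Let $T\cong(\bC^*)^l$ be the torus of $\tK$ that acts by a scalar on each $W_j$ and trivially on $V_0$. Then
\[
\Ll_1:=\Lg_1^T=\Lg_1(W_1)\times\dots\times\Lg_1(W_l)\times\Lg_1(V_0),
\]
where the first $l$ factors are of type AI. The centraliser $\tL$ of $T$ in $\tK$ is the product of the corresponding groups.

\begin{lemma}\label{lem-sum}
Let $F\in\Char(V)_\omega$. Every constituent of $\Res F$ has the form $F_1\boxtimes\dots\boxtimes F_l\boxtimes F_0$, with $F_j\in\Char(W_j)_\omega$ and $F_0\in\Char(V_0)_\omega$.
\end{lemma}

\begin{proof}
The Fourier transform of a constituent is simple and $\omega$-equivariant under $\tL$. It has nilpotent support by Lemma~\ref{lem-fix}(i). So it is the IC sheaf of an irreducible local system on a product of nilpotent orbits, and hence an external product.
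\end{proof}

\subsection{Nilpotent support character sheaves}

\begin{lemma}\label{lem-nil}
If $F\in\Char(V)_\omega$ has support $\overline{\cO_\mu}$, then $\mu\in{}^0_a\Sigma_\bfd$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-loc}, $F=\IC(\cO_\mu,\cE)$ and $a$ divides all row lengths. Suppose that $\mu=\Pi\sqcup\mu'$ with $\Pi$ a periodic block, and decompose $V=W_1\oplus V_0$ accordingly. The tangent space of $\cO_\mu^T$ at a point $y$ is $[\operatorname{Lie}\tK,y]^T=[\operatorname{Lie}\tL,y]$. So the components of $\cO_\mu^T$ are $\tL$-orbits, and one of them is $\cO_\Pi\times\cO_{\mu'}$. By Lemmas~\ref{lem-fix}(ii) and~\ref{lem-sum}, we may therefore assume that $\mu=\Pi$.

After shifting the grading, an element $y\in\cO_\Pi$ has a Jordan basis
\[
v_{j,p}\in M_{j-p}\quad(j\in d\bZ/m\bZ,\ 0\le p<n),\qquad yv_{j,p}=v_{j,p+1},
\]
where $a\mid n$, and $v_{j,p}=0$ for $p\ge n$. The basis vectors in $M_i$ have $p\equiv-i\pmod d$. Put $\Xi=\supp\fF F\subset\cN_{-1}$. We show that for every $i$ some element of $\Xi$ is injective on $M_i$. Since $\Xi$ is irreducible, its generic element is then invertible, which is a contradiction.

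Suppose that $d\mid i$. The operator
\begin{equation}\label{eq-x}
xv_{j,p}=v_{j+d,\,p+d-1}
\end{equation}
lies in $\Lg_{-1}$ and commutes with $y$, so $x\in\Xi$ by (F2). It is injective on $M_i$, because $d\mid p$ implies $p+d-1<n$.

Suppose that $d\nmid i$. Let $T'$ be the torus of transformations $z\mapsto u^{-1}hzh^{-1}$ of $\Lg_1$, where $hv_{j,p}=c_ju^pv_{j,p}$ and $c_j,u\in\bC^*$. Its fixed points are the operators $v_{j,p-1}\mapsto z_{j,p}v_{j,p}$, with coordinates $z_{j,p}$ for $0<p<n$. Such an operator lies in $\cO_\Pi$ exactly when all $z_{j,p}\ne0$. A loop around $z_{j,p}=0$ is obtained by conjugating with the cocharacter that scales $v_{j,p},\dots,v_{j,n-1}$. So $\cE$ has monodromy $\omega^{n-p}=\omega^{-p}$ along it. By Lemma~\ref{lem-fix}, $\Xi$ contains the support of the Fourier transform of the external product of the $\IC(\bC^*,\cK_{\omega^{-p}})$. By \S\ref{ssec-four}, it therefore contains the operator
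\[
x'v_{j,p}=\begin{cases}v_{j,p-1}&\text{if }a\nmid p,\\0&\text{if }a\mid p.\end{cases}
\]
This is injective on $M_i$, because $d\nmid p$ implies $a\nmid p$.
\end{proof}

\subsection{Invertible indecomposables}
For $\bfd=n\one$, let $D_n$ be the set of $y$ with $(V,y)\cong I_n(t)$ for some $t\in\bC^*$. It is a single orbit of $\tK$ and the scalars. So a character sheaf with support $\overline{D_n}$ has the form $\IC(D_n,\cL)$. Note that $D_k=X_{1,\emptyset}$.

\begin{lemma}\label{lem-inv}
Let $F=\IC(D_n,\cL)\in\Char(V)_\omega$. Then {\rm(i)} $n=k$, and {\rm(ii)} $s^*\cL=\cK_\beta$ with $\beta^d=1$.
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem-loc} we have $k\mid n$. Suppose that $n>k$. Write $V=W_1\oplus V_0$, with $W_1$ of dimension vector $k\one$. Choose $\gamma$ so that $\Lp_1:=\Lg_1^+$ consists of the operators preserving $W_1$. By Lemma~\ref{lem-sum}, $\supp\Res F$ is stable under scaling the two factors of $\Ll_1$ separately. By Lemma~\ref{lem-fix}(i) it lies in $\overline{D_n}$, where $y^m$ has only one eigenvalue. Hence
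\begin{equation}\label{eq-noinv}
\supp\Res F\text{ contains no invertible element.}
\end{equation}

Let $\cO$ be the orbit of $I_n(1)$. Its closure is the set of $y$ with $y^m$ unipotent, since regular unipotent matrices are dense among unipotent ones. Scaling one arrow identifies $\bC^*\times\overline\cO$ with the set of invertible elements of $\overline{D_n}$. So $F|_{\overline\cO}=\IC(\cO,\cE)[1]$, and there is a non-zero morphism $F\to\IC(\cO,\cE)[1]$.

Let $P\subset K$ be the stabiliser of $W_1$, and consider
\[
K\times^P\Ll_1\xleftarrow{\ \phi\ }K\times^P\Lp_1\xrightarrow{\ \pi\ }\Lg_1 .
\]
Here $\phi$ is a vector bundle and $\pi$ is proper. Let $\cO'\subset\Ll_1$ be the orbit of $(I_k(1),I_{n-k}(1))$. It carries the local system $\cE\boxtimes\cE$. This induces a $K$-equivariant local system on $K\times^P\cO'$, with finite monodromy and with the same central character as $F$. Let $A$ be its IC sheaf.

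The complex $\pi_*\phi^*A$ is supported on $\overline\cO$. Its restriction to $\cO$ is a shift of $\cE$, because $I_n(1)$ has exactly one subrepresentation of dimension vector $k\one$, and this is $I_k(1)$, with quotient $I_{n-k}(1)$. By the decomposition theorem \cite[6.2.5]{BBD}, $\pi_*\phi^*A$ is a sum of shifted simple perverse sheaves, so one summand is a shift of $\IC(\cO,\cE)$. As $\phi^*$ is a shift of $\phi^!$, adjunction gives, for suitable $j$ and $j'$,
\[
0\ne\Hom(F,\pi_*\phi^*A[j])=\Hom(\phi_!\pi^*F,A[j']).
\]
But $\phi_!\pi^*F$ is supported on $K\times^P\supp\Res F$. By \eqref{eq-noinv} this is disjoint from $\supp A=K\times^P\overline{\cO'}$, a contradiction.

(ii) By \eqref{eq-desc}, $s^*\cL=\cK_\beta$ for some $\beta$. Choose $r$ of the $m$ arrows, and let $\rho(u)$ act on $\Lg_1$ by multiplying them by $u\in\bC^*$. We compute the monodromy along $\rho$ before and after the Fourier transform.

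Let $c(p)$ be the number of times a chosen arrow is crossed on the way from $1$ to $Y^p$, and put $h(u)Y^p=u^{c(p)}Y^p$ for $0\le p<N$. Then
\[
\rho(u)s(1)=h(u)\,s(u^r)\,h(u)^{-1}.
\]
So the monodromy of $F$ along this loop is $\beta^r\omega^b$, where $b=\sum_pc(p)$.

Write $\fF F=\IC(\cO_\lambda,\cE)$, and let $x\in\cO_\lambda$. The contragredient of $\rho(u)$ multiplies the opposite arrows by $u^{-1}$. Define $h'(u)$ in the same way as $h(u)$, on each row of a Jordan basis of $x$, and write $\det h'(u)=u^{b'}$. The contragredient sends $x$ to $h'(u)^{-1}xh'(u)$. So $\fF F$ is $\cK_{\omega^{-b'}}$-equivariant under $\rho$, and hence so is $F$. Therefore
\[
\beta^r=\omega^{-b-b'}.
\]
Taking $r=1$ gives $\beta^a=1$. For $r=m$ we have $c(p)=p$, so in terms of the row lengths $\lambda_i$,
\[
b+b'=\binom N2+\sum_i\binom{\lambda_i}2=\sum_i\lambda_i(\lambda_i-1)+\sum_{i<j}\lambda_i\lambda_j\equiv0\pmod a.
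\]
Thus $\beta^m=1$ as well, and $\beta^d=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-A}}\label{ssec-proof}
By Lemma~\ref{lem-count}, it suffices to show that each $F=\IC(S,\cL)\in\Char(V)_\omega$ is on the list. We keep the symbol $H$, so that the argument can be reused in type II.

We first find the support. Every $y\in\Lg_1$ has a decomposition
\[
(V,y)\cong H(I_{n_1}(t_1))\oplus\dots\oplus H(I_{n_l}(t_l))\oplus(V_0,y_0),\qquad y_0\in\cO_\mu,
\]
in which the $t_j$ need not be distinct. Call the multiset $\{n_j\}$ together with $\mu$ the \emph{shape} of $y$. The shapes divide $\Lg_1$ into finitely many constructible sets. So after shrinking $S$ we may assume that the shape is constant on $S$.

Fix $y\in S$ and a decomposition as above. Let $T$ be the torus of \S\ref{ssec-sum}, and let $S'$ be the component of $S^T$ containing $y$. On a dense open subset of $S'$ the first $l$ components are invertible. As the shape is constant, on this subset the last component lies in $\cO_\mu$ and the first $l$ are indecomposable. Thus, with
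\[
D=D_{n_1}\times\dots\times D_{n_l}\times\cO_\mu,
\]
we have $y\in S'\cap D$ and $S'\subset\overline D$. By Lemmas~\ref{lem-fix}(ii) and~\ref{lem-sum}, for each composition factor $\cL'$ of $\cL|_{S'}$ we have
\begin{equation}\label{eq-prod}
\IC(S',\cL')=F_1\boxtimes\dots\boxtimes F_l\boxtimes F_0,
\end{equation}
where the $F_j$ are character sheaves. Their supports are stable under conjugation and scalars, so they are $\overline{D_{n_1}},\dots,\overline{D_{n_l}}$ and $\overline{\cO_\mu}$. Lemma~\ref{lem-inv}(i) gives $n_j=k$ for all $j$, and Lemma~\ref{lem-nil} gives $\mu\in{}^0_a\Sigma_{\bfd-\epsilon kl\one}$. Since $D\subset\overline S$ and $S\subset\tK\cdot D$, we obtain $\overline S=\overline{X_{l,\mu}}$.

We now find the local system. We may take $S=q^{-1}(U)$, with $U\subset C_l$ Zariski open and dense. Let $\nu:\widetilde U\to U$ be the $S_l$-cover that orders the roots, and define
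\[
\sigma:\widetilde U\to S\cap D,\qquad\sigma(t_1,\dots,t_l)=(s(t_1),\dots,s(t_l),y_0).
\]
By \eqref{eq-prod} and Lemma~\ref{lem-inv}(ii), each composition factor of $\sigma^*\cL$ is the restriction of some $\cK_{\beta_1}\boxtimes\dots\boxtimes\cK_{\beta_l}$ with all $\beta_j^d=1$.

The maps $s\circ\nu$ and $\sigma$ are conjugate under the isomorphism given by the Chinese remainder theorem. In each degree its determinant is the confluent Vandermonde determinant $\pm\prod_{i<j}(t_i-t_j)^{k^2}$. Since $\omega^{mk^2}=1$, equivariance gives $\nu^*s^*\cL\cong\sigma^*\cL$. As $s^*\cL$ is irreducible, $\nu^*s^*\cL$ is semisimple by Clifford's theorem. So it is a direct sum of local systems $\cK_{\beta_1}\boxtimes\dots\boxtimes\cK_{\beta_l}$ as above, and $s^*\cL$ becomes trivial on the cover \eqref{eq-cover}. Therefore $s^*\cL\cong L_\tau|_U$ for some $\tau\in\cP_d(l)$. By \eqref{eq-desc}, $F=\IC(X_{l,\mu},\cT_{\omega,\tau})$.\qed

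\section{Character sheaves: type II}\label{sec-II}

\subsection{Character sheaves}
Recall that now $\omega=a=d=k=1$. We write ${}^0\Sigma_\bfd={}^0_1\Sigma_\bfd$. It consists of the diagrams of nilpotent orbits in which, for each $n$, some row $n_i$ has multiplicity at most one.

\begin{theorem}\label{thm-II}
In types AII, CII and DII the set of character sheaves on $\Lg_1$ is
\[
\{\IC(X_{l,\mu},\cT_{1,\tau})\mid l\ge0,\ \mu\in{}^0\Sigma_{\bfd-2l\one},\ \tau\in\cP_1(l)\}.
\]
\end{theorem}

The case $l=0$ is \cite[Conjecture 5.1]{X}. By (F2) it shows that $\cO_\mu$ is distinguished for $\mu\in{}^0\Sigma_\bfd$. Conversely, suppose that $\mu$ contains $H(\Pi)$ for a periodic block $\Pi$. The operator \eqref{eq-x} is invertible on $\Pi$, as $d=1$. Together with its transpose it gives a conormal vector that is not nilpotent. So ${}^0\Sigma_\bfd$ labels exactly the distinguished orbits in $\cN_1$, and likewise for $\cN_{-1}$.

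For distinguished $\cO_\mu$, the conormal bundles of $\cO_\mu$ and $\cO_{\check\mu}$ have the same closure. Hence $\mu\mapsto\check\mu$ is a bijection between the distinguished orbits in $\cN_1$ and those in $\cN_{-1}$. By Lemma~\ref{lem-dual}, $X_{l,\mu}$ has the same closure as the stratum $\check\cO_{l,\check\mu}$ of \cite{X}. Thus Theorem~\ref{thm-II} gives \cite[Theorem 5.1]{X} without its hypothesis.

\subsection{Proof of Theorem~\ref{thm-II}}
We first check that Lemma~\ref{lem-nil} holds in type II. Suppose that a character sheaf has support $\overline{\cO_\mu}$, where $\mu=H(\Pi)\sqcup\mu'$ for a periodic block $\Pi$. By Lemma~\ref{lem-orb} there is a corresponding orthogonal decomposition $V=H(W_1)\oplus V_0$. As before, $\cO_\Pi\times\cO_{\mu'}$ is a component of $\cO_\mu^T$. By Lemmas~\ref{lem-fix}(ii) and~\ref{lem-sum}, $\overline{\cO_\Pi}$ is the support of a character sheaf on $\Lg_1(W_1)$. This space is of type AI, so we have a contradiction with Lemma~\ref{lem-nil}.

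The argument of \S\ref{ssec-proof} now applies without change. It uses Lemma~\ref{lem-inv} only for the factors $\Lg_1(W_j)$, which are of type AI, and its other ingredients were proved in both types.\qed

\begin{thebibliography}{LTVX}

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BB]{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973), 480--497.

\bibitem[Br]{Br} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003), 209--216.

\bibitem[H]{H} L. Hennecart, \emph{Microlocal characterization of Lusztig sheaves for affine quivers and $g$-loops quivers}, Represent. Theory 26 (2022), 17--67.

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[LTVX]{LTVX} W. Liu, C.-C. Tsai, K. Vilonen and T. Xue, \emph{Cuspidal character sheaves on graded Lie algebras}, arXiv:2409.04030.

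\bibitem[LVX]{LVX} W. Liu, K. Vilonen and T. Xue, \emph{Cuspidal character sheaves on graded Lie algebras II}, arXiv:2512.20472.

\bibitem[L]{L} G. Lusztig, \emph{Study of antiorbital complexes}, Contemp. Math. 557 (2011); arXiv:0910.4147.

\bibitem[LY]{LY} G. Lusztig and Z. Yun, \emph{$\bZ/m$-graded Lie algebras and perverse sheaves, I}, Represent. Theory 21 (2017), 277--321.

\bibitem[M]{M} I. Mirkovi\'c, \emph{Character sheaves on reductive Lie algebras}, Mosc. Math. J. 4 (2004), 897--910.

\bibitem[VX1]{VX1} K. Vilonen and T. Xue, \emph{Character sheaves for classical symmetric pairs}, with an appendix by D. Stanton, arXiv:1806.02506.

\bibitem[VX2]{VX2} K. Vilonen and T. Xue, \emph{Character sheaves for symmetric pairs: special linear groups}, arXiv:2110.13451.

\bibitem[V]{V} E. B. Vinberg, \emph{The Weyl group of a graded Lie algebra}, Math. USSR-Izv. 10 (1976), 463--495.

\bibitem[X]{X} T. Xue, \emph{Character sheaves for classical graded Lie algebras}, Acta Math. Sin. (Engl. Ser.) (2024); arXiv:2202.05831.

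\end{thebibliography}
\end{document}
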